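\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On finding a penetrable obstacle in an inhomogeneous medium from its impedance jump using a single electromagnetic wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Ikehata's time domain enclosure method for the Maxwell system and a penetrable obstacle, with his source and his indicator function. First, the leading term of the indicator function is shown to be the incident energy weighted by the Fresnel reflection coefficient. Second, the travel time to the obstacle and the sign of the impedance jump are extracted in an isotropic, piecewise Lipschitz background. It suffices that the impedance jump has one strict sign at the points which the wave reaches first. No condition on curvatures or on the direction of the source is needed. In a homogeneous background a $C^1$ boundary is enough, and counterexamples show that the result fails for matched impedance and for Lipschitz boundaries.

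\noindent AMS: 35R30, 78A46, 35Q61, 35B40, 35B60
\end{abstract}

\section{Introduction}

In the time domain enclosure method of Ikehata, one wave is emitted from a small ball and recorded there for a finite time. The distance to an unknown obstacle is read off from the decay of a Laplace transform of the record. For scalar waves the method has been developed in homogeneous backgrounds \cite{IW2} and in two flat layers \cite{IK,IKK,KK}. In rough backgrounds it gives upper and lower bounds for the distance \cite{IWa}. For the Maxwell system, impenetrable obstacles in a homogeneous medium are treated in \cite{IMax,IMax2,IMax3}.

The work closest to ours is \cite{I}, on penetrable obstacles. Its Theorem 1.2 gives the distance under four hypotheses: the background is homogeneous; the boundary is $C^2$; a condition on the curvatures or on the direction of the source holds; and one of the jump conditions (A.I), (A.II) below holds on the whole obstacle. Layered backgrounds, inhomogeneous backgrounds and the size of the jump are posed there as open problems. We remove the third hypothesis, relax the others, and address these problems.

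The setting is that of \cite{I}. The permittivity, permeability and conductivity are $\epsilon_0,\mu_0,\sigma_0$ for the background and $\epsilon,\mu,\sigma$ in the presence of the obstacle. They are bounded measurable scalar functions on $\RR^3$. The conductivities are nonnegative and the other four have positive lower bounds. The two triples agree outside a nonempty bounded open set $D$. We write $\epsilon_r=\epsilon/\epsilon_0$ and $\mu_r=\mu/\mu_0$.

Let $B$ be an open ball with center $p$ and radius $\eta$ such that $\overline B\cap\overline D=\emptyset$. Let $a$ be a unit vector and let $f\in H^1(0,T)$, $f(0)=0$. Denote by $(E,H)$ the finite energy solution on $\RR^3\times(0,T)$ of
\begin{equation}\label{maxwell}
\epsilon\partial_tE+\sigma E-\nabla\times H=f(t)\one_Ba,\qquad
\mu\partial_tH+\nabla\times E=0,\qquad (E,H)|_{t=0}=0,
\end{equation}
and by $(E_0,H_0)$ the solution for the background.

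\medskip\noindent{\bf Problem.} The background being known, find the travel time from $B$ to $D$ and information on the material of $D$ from $E$ on $B\times(0,T)$.

\begin{definition}[\cite{I}]
The indicator function is
\[
I(\tau)=\tilde f(\tau)\int_B\int_0^Te^{-\tau t}\,a\cdot(E-E_0)\,dt\,dx,\qquad
\tilde f(\tau)=\int_0^Te^{-\tau t}f(t)\,dt .
\]
\end{definition}

One has $\tilde f(\tau)=O(\tau^{-3/2})$. As in \cite{I}, we assume throughout that
\begin{equation}\label{source}
\liminf_{\tau\to\infty}\tau^\gamma|\tilde f(\tau)|>0\quad\text{for some }\gamma\in\RR .
\end{equation}

Put $n=\sqrt{\epsilon_0\mu_0}$. Call a Lipschitz function $\psi$ on $\RR^3$ {\it admissible} if $\psi\le0$ on $B$ and $|\nabla\psi|\le n$ a.e. Define
\[
\phi(x)=\sup\{\psi(x):\psi\text{ admissible}\},\qquad
\ell=\inf_D\phi,\qquad \Lambda=\{q\in\overline D:\phi(q)=\ell\}.
\]
We call $\ell$ the {\it travel time} and $\Lambda$ the {\it first reflector}. The function $\phi$ is itself admissible. It has no local minimum in $D$, since there it could be raised by a small cone. Thus $\Lambda\subset\partial D$. For continuous $n$, $\phi$ is the distance from $B$ in the metric $n^2dx^2$. In a homogeneous background, $\ell=n\dist(D,B)$.

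Let $V=(V_e,V_m)$ be the $L^2$ solution of
\[
(\tau\epsilon_0+\sigma_0)V_e-\nabla\times V_m=\one_Ba,\qquad
\tau\mu_0V_m+\nabla\times V_e=0 .
\]
Its energy density and the reflection coefficient at normal incidence are
\[
\EE=\epsilon_0|V_e|^2+\mu_0|V_m|^2,\qquad
R=\frac{\sqrt{\mu_r}-\sqrt{\epsilon_r}}{\sqrt{\mu_r}+\sqrt{\epsilon_r}} .
\]
We use two hypotheses, which concern only a neighbourhood of $\Lambda$.

\medskip
(H.1) Near $\Lambda$ the functions $\epsilon_0,\mu_0,\sigma_0$ are Lipschitz, and $D$ is locally the region above a $C^{1,1}$ graph. If the background is homogeneous, a $C^1$ graph is allowed.

(H.2) Near $\Lambda$ the functions $\epsilon|_D$ and $\mu|_D$ extend continuously to $\overline D$.

\medskip
Our first result replaces the two inequalities of \cite[Theorem 1.1]{I} by one asymptotic formula.

\begin{theorem}\label{T1}
Assume {\rm(H.1)}, {\rm(H.2)} and $T>2\ell$. For each $\delta>0$ there is $c>0$ such that, for all large $\tau$,
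\[
\Big|I(\tau)-2\tau\tilde f(\tau)^2\int_DR\,\EE\,dx\Big|
\le\delta\,\tau\tilde f(\tau)^2\int_D\EE\,dx+e^{-\tau(2\ell+c)} .
\]
\end{theorem}

This suggests the following jump conditions, which compare the impedances $\sqrt{\mu/\epsilon}$ and $\sqrt{\mu_0/\epsilon_0}$.

\medskip
(Z.I) (H.2) holds and $\epsilon_r>\mu_r$ on $\Lambda$.

(Z.II) (H.2) holds and $\epsilon_r<\mu_r$ on $\Lambda$.

\medskip\noindent
For merely measurable $\epsilon,\mu$ we keep the conditions of \cite{I}, but only near $\Lambda$.

\medskip
(A.I) $\epsilon_r^{-1}+\mu_r\le2-c$ a.e.\ in $D$ near $\Lambda$, for some $c>0$.

(A.II) $\epsilon_r+\mu_r^{-1}\le2-c$ a.e.\ in $D$ near $\Lambda$, for some $c>0$.

\medskip
The background is called {\it piecewise Lipschitz} if $\epsilon_0,\mu_0,\sigma_0$ are Lipschitz near $\partial B$ and there is a closed set $\Sigma$ of zero two-dimensional Hausdorff measure with the following property. Each point outside $\Sigma$ has a neighbourhood which a Lipschitz graph divides into two parts, and $\epsilon_0,\mu_0,\sigma_0$ are Lipschitz on each part. This allows curved walls, edges and junctions.

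The background is called {\it layered} if it is constant in the regions bounded by finitely many parallel planes, each of which strictly separates $\overline B$ from $\overline D$.

\begin{theorem}\label{T2}
{\rm(i)} If $T\le2\ell$, then $e^{\tau T}I(\tau)\to0$ as $\tau\to\infty$.

{\rm(ii)} Let $T>2\ell$ and let the background be piecewise Lipschitz. Assume {\rm(H.1)} and one of the four jump conditions. Then there is a set $X\subset(1,\infty)$ with $\int_Xd\tau/\tau<\infty$ such that, as $\tau\to\infty$ outside $X$,
\begin{equation}\label{sign}
e^{\tau T}I(\tau)\longrightarrow
\begin{cases}-\infty&\text{under {\rm(Z.I)} or {\rm(A.I)}},\\
+\infty&\text{under {\rm(Z.II)} or {\rm(A.II)}},\end{cases}
\end{equation}
and
\begin{equation}\label{rate}
\frac1\tau\log|I(\tau)|\longrightarrow-2\ell .
\end{equation}

{\rm(iii)} If in {\rm(ii)} the background is $C^\infty$ (for example, homogeneous) or layered, then one can take $X=\emptyset$.
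\end{theorem}

We add some comments.

$\bullet$ Theorem \ref{T2} contains \cite[Theorem 1.2]{I}. The conditions (B.I)--(B.III) of that theorem are not needed, nor is the second source of \cite[Corollary 1.1]{I}. The set $\Lambda$ may be infinite or degenerate, and $a$ may point along the first ray.

$\bullet$ Under (H.2), (A.I) implies (Z.I) and (A.II) implies (Z.II), by the inequality of the arithmetic and geometric means. A material with $\epsilon_r\ge2$ and $\mu_r\ge2$ satisfies neither (A.I) nor (A.II). The new conditions cover every constant pair with $\epsilon_r\ne\mu_r$.

$\bullet$ Formula \eqref{rate} is of the type proved by Varadhan \cite{Va} and Norris \cite{No} for scalar equations. Their proofs use positivity of solutions, which the Maxwell system lacks. We use holomorphy in $\tau$ instead.

\medskip
One integration of the indicator function removes the exceptional set in all cases.

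\begin{corollary}\label{C1}
Under the assumptions of Theorem \ref{T2}{\rm(ii)}, \eqref{sign} and \eqref{rate} hold with no exceptional set if $I(\tau)$ is replaced by $\int_\tau^\infty I(s)\,ds$.
\end{corollary}

The size of the jump enters as follows. For the Leontovich boundary condition the corresponding formula is \cite[Theorem 1.2]{IMax3}. See also \cite{MT} for the leading singularity of the scattering kernel of a smooth transparent obstacle.

\begin{corollary}\label{C2}
Let the background be homogeneous with $\sigma_0=0$, let $\partial D$ be $C^2$, and assume {\rm(H.2)} and $T>2\ell$. Suppose that the Hessian of $|x-p|$ on $\partial D$ has determinant $\Delta_q>0$ at each $q\in\Lambda$. Then, with $d=\dist(p,D)$ and $\nu_q=(q-p)/d$,
\[
\lim_{\tau\to\infty}\frac{\tau^3e^{2\tau\ell}I(\tau)}{\tilde f(\tau)^2}
=\frac{\pi\eta^2}{2\epsilon_0^2\mu_0d^2}\sum_{q\in\Lambda}\frac{R(q)\,|a\times\nu_q|^2}{\sqrt{\Delta_q}} .
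\]
\end{corollary}

The last theorem shows that the hypotheses are sharp.

\begin{theorem}\label{T3}
Let $\epsilon_0=\mu_0=1$ and $\sigma=\sigma_0=0$, and fix $B$ and $a$.

{\rm(i)} For constants $\epsilon_r=\mu_r\ne1$ there is a $C^1$ domain $D$ with connected complement such that $\Lambda=\{q\}$, $a\perp q-p$, and for every $T>2\ell$
\[
\liminf_{\tau\to\infty}e^{\tau T}I(\tau)=-\infty,\qquad
\limsup_{\tau\to\infty}e^{\tau T}I(\tau)=+\infty .
\]
In particular $I$ has arbitrarily large zeros.

{\rm(ii)} For constants with $\epsilon_r^{-1}+\mu_r>2$ and $\epsilon_r+\mu_r^{-1}>2$ there is a Lipschitz domain with the same properties.

{\rm(iii)} For every $d>\eta$ and $T>0$ there are smooth $\epsilon,\mu$ on the shell $D=\{d<|x-p|<d+T\}$, with $\epsilon=\mu=2$ on $\Lambda$, such that $E=E_0$ on $B\times(0,T)$.
\end{theorem}

Thus, for a homogeneous lossless material in free space, \eqref{rate} holds as a full limit for all $C^1$ obstacles if and only if $\epsilon_r\ne\mu_r$.

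Section 2 proves Theorem \ref{T1}. There we show that $V$ meets the obstacle at normal incidence, and then construct the reflected field. Section 3 finds the decay rate of $V$ on $D$ and proves Theorem \ref{T2} and the corollaries. Section 4 contains the counterexamples, and Section 5 lists what remains open.

\section{Proof of Theorem 1.1}

We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$ and omit $\Omega=\RR^3$. The symbol $\NN$ stands for any quantity that is $O(e^{-\tau(\ell+c)})$ for some $c>0$. When a small parameter $\delta$ is present, $C_0$ denotes constants independent of $\delta$. Other constants, $\NN$, and the meaning of ``large $\tau$'' may depend on $\delta$. Complex $\tau$ occurs only in Subsections 2.1, 3.1 and 3.2.

\subsection{A reduction to the stationary system}

For $\re\tau\ge1$ and $u=(u_e,u_m)\in\HH=H(\mathrm{curl};\RR^3)^2$ put
\[
Mu=(\tau\tilde\epsilon u_e-\nabla\times u_m,\ \tau\mu u_m+\nabla\times u_e),\qquad
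\tilde\epsilon=\epsilon+\sigma/\tau .
\]
Define $M_0$ and $\tilde\epsilon_0$ likewise. The curl part is skew-adjoint. Hence $M^{-1}$ and $M_0^{-1}$ are holomorphic in $\tau$, with norm $O(1/\re\tau)$ on $L^2$. Both operators are symmetric for the bilinear form
\[
\langle u,v\rangle=\int(u_e\cdot v_e-u_m\cdot v_m)\,dx .
\]
The operator $S=M_0-M$ is a multiplication of size $O(|\tau|)$ which vanishes outside $D$. We have $V=M_0^{-1}(\one_Ba,0)$, and we put $W=M^{-1}(\one_Ba,0)=V+M^{-1}SV$.

By \eqref{maxwell},
\[
M\int_0^Te^{-\tau t}(E,H)\,dt=\tilde f\,(\one_Ba,0)-e^{-\tau T}(\epsilon E,\mu H)|_{t=T},
\]
and similarly for the background. Therefore, for real $\tau$,
\begin{equation}\label{red}
I=\tilde f^{\,2}I_0+O(\tau^{-5/2}e^{-\tau T}),
\end{equation}
where
\begin{equation}\label{I0}
I_0=\int_Ba\cdot(W_e-V_e)\,dx=\langle SW,V\rangle=\langle SV,V\rangle+\langle M^{-1}SV,SV\rangle .
\end{equation}
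In particular $|I_0|\le C\tau\|V\|_D^2$. The next estimate is of Agmon's type \cite{Ag}.

\begin{lemma}\label{agmon}
Let $\psi$ be real and Lipschitz with $|\nabla\psi|\le\theta n$, $\theta<1$, and let $h=e^{\psi\re\tau}$. If $hu\in\HH$, then $(1-\theta)\re\tau\,\|hu\|\le C\|hM_0u\|$. For every bounded $\Omega$,
\begin{equation}\label{upper}
\|e^{\phi\re\tau}V\|_\Omega\le C_\Omega\qquad(\re\tau\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\re(M_0u\cdot\bar u)\ge\re\tau\,(\epsilon_0|u_e|^2+\mu_0|u_m|^2)+\nabla\cdot\re(u_e\times\bar u_m).
\]
Multiply by $h^2$, integrate by parts, and use $2n|u_e||u_m|\le\epsilon_0|u_e|^2+\mu_0|u_m|^2$. For \eqref{upper} take $\theta=1-1/\re\tau$ and $\psi=\theta\min(\phi,\sup_\Omega\phi)$.
\end{proof}

It follows that $\|V\|_D\le Ce^{-\tau\ell}$, and that $\|V\|_{D\setminus\Omega}=\NN$ for every neighbourhood $\Omega$ of $\Lambda$.

Suppose that $M_0u=0$ in an open set $\Omega$ where the background is Lipschitz. Then
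\begin{equation}\label{div}
\nabla\cdot u_e=-\nabla\log\tilde\epsilon_0\cdot u_e,\qquad
\nabla\cdot u_m=-\nabla\log\mu_0\cdot u_m .
\end{equation}
Since curl and divergence control the gradient,
\begin{equation}\label{H1}
\|\nabla u\|_{\Omega'}\le C|\tau|\,\|u\|_\Omega\qquad(\Omega'\Subset\Omega).
\end{equation}
The identity $\Delta=\nabla\nabla\cdot{}-\nabla\times\nabla\times{}$ gives, for $\chi\in C_0^\infty(\Omega)$,
\begin{equation}\label{second}
(\Delta-\tau^2n^2)(\chi u)=\sum_{j=1}^3\partial_j(b_j\chi u)+\tau b_0\chi u+F_\chi .
\end{equation}
Here $F_\chi=[\Delta,\chi]u-\sum_j(\partial_j\chi)b_ju$. The matrices $b_j(x,\tau)$ are measurable in $x$, holomorphic in $\tau$ and uniformly bounded.

\subsection{The incident field near the first reflector}

Assume (H.1). Near $\Lambda$ we define a continuous unit field $\nu$ which equals the inner normal of $D$ on $\Lambda$. In a homogeneous background take $\nu=(x-p)/|x-p|$. Otherwise take $\nu=\nabla s$, where $s\in C^{1,1}$ is the signed distance to $\partial D$, positive in $D$. Extend $\nu$ measurably to $D$ as a unit field.

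\begin{proposition}\label{normal}
For each $\delta>0$ and all large $\tau$,
\begin{equation}\label{inc}
\|\nu\cdot V_e\|_D+\big\|\sqrt{\mu_0/\epsilon_0}\,V_m-\nu\times V_e\big\|_D\le\delta\|V\|_D+\NN .
\end{equation}
\end{proposition}

\begin{proof}[Proof for a homogeneous background]
Put $r=|x-p|$, $\omega=(x-p)/r$, $a_\perp=a-(a\cdot\omega)\omega$ and $k=\tau\sqrt{\tilde\epsilon_0\mu_0}=\tau n+O(1)$. Outside $\overline B$ one has, as in \cite{IMax,I},
\[
V_e=va-k^{-2}\nabla\nabla\cdot(va),\qquad
v=\frac{\tau\mu_0(k\eta\cosh k\eta-\sinh k\eta)}{k^3}\,\frac{e^{-kr}}r .
\]
With $\beta=(kr)^{-1}+(kr)^{-2}$ this gives
\begin{equation}\label{explicit}
V_e=v\{(1+\beta)a_\perp-2\beta(a\cdot\omega)\omega\},\qquad
V_m=\frac{k+1/r}{\tau\mu_0}\,v\,\omega\times a .
\end{equation}
So both fields on the left of \eqref{inc} are $O(v/\tau)$, while $|V_e|\ge v|a\times\omega|$. Put $d=\dist(p,D)$ and
\[
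A(\tau)=\int_De^{-2k(r-d)}|a\times\omega|^2dx .
\]
It suffices to show that $\tau^{-2}\int_De^{-2k(r-d)}dx=o(A(\tau))$.

Split $D$ according to whether $|a\times\omega|\ge L/\tau$ or not. This gives, for every $L>0$,
\[
\tau^{-2}\int_De^{-2k(r-d)}dx\le L^{-2}A(\tau)+CL^2\tau^{-5}.
\]
It remains to see that $\tau^5A(\tau)\to\infty$. Take $q\in\Lambda$ and substitute $x=q+z/\tau$. The sets $\tau(D-q)$ converge to the half-space $\{z\cdot\nu(q)>0\}$. Also $\tau|a\times\omega|$ tends to $|a\times z|/d$ if $a\parallel\nu(q)$, and to $\infty$ otherwise. Fatou's lemma gives
\[
\liminf_{\tau\to\infty}\tau^5A(\tau)\ge d^{-2}\int_{z\cdot\nu(q)>0}e^{-2nz\cdot\nu(q)}|a\times z|^2dz=\infty .\qedhere
\]
\end{proof}

In a general background we know nothing about $V$ near $\Lambda$ except \eqref{upper} and the equation. We use a Carleman estimate whose weight is constant in $D$.

Fix a small $\delta$ and a smooth $\tilde n$ with $(1+2\delta)n\le\tilde n\le(1+3\delta)n$ near $\Lambda$. Put $\rho=\tilde ns$, $N=\nabla\rho$ and $\partial_N=N\cdot\nabla$. For a constant $K>0$ put
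\[
\psi=\rho+K\rho^2\ \text{ outside }D,\qquad\psi=0\ \text{ in }D,\qquad h=e^{\tau\psi}.
\]
For each $K$, every small enough neighbourhood $\Omega$ of $\Lambda$ has the following properties: $|N-n\nu|\le C_0\delta$ in $\Omega$; $\frac12\le1+2K\rho\le1$ in $\Omega\setminus D$; and
\begin{equation}\label{below}
\ell+\psi<\phi\quad\text{in }\Omega\setminus\Lambda .
\end{equation}
Indeed, \eqref{below} is clear on $\overline D$. Outside $\overline D$ we have $\phi\ge\ell-(1+\delta)n|s|$ and $\psi\le-(1+\frac32\delta)n|s|$.

\begin{lemma}\label{carleman}
There are $K$ and $\Omega$ such that, for large $\tau$ and all real $u\in H^2$ compactly supported in $\Omega$,
\[
\tau^2\|hu\|^2+\tau\|\nabla u+\tau Nu\|_D^2\le C_0\delta\tau^3\|u\|_D^2+C\tau^{-1/2}\|G\|^2,
\]
where $G=h(\Delta-\tau^2n^2)u$.
\end{lemma}

\begin{proof}
Put $v=hu$ and $q=(1+2K\rho)^2|N|^2-n^2$. Outside $D$,
\[
\Delta v+\tau^2qv=2\tau(1+2K\rho)\partial_Nv+G+\tau(\Delta\psi)v .
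\]
Let $Y=2(\partial_Nv)\nabla v+(\tau^2qv^2-|\nabla v|^2)N$. Then
\[
\nabla\cdot Y=2\partial_Nv\,(\Delta v+\tau^2qv)+\tau^2(\partial_Nq)v^2+O(|\nabla v|^2+\tau^2v^2).
\]
Hence, with $c_1,C_1>0$ independent of $K$,
\begin{align*}
\nabla\cdot Y&\ge\tau(\partial_Nv)^2+(c_1K-C_1)\tau^2v^2-C_1|\nabla v|^2-\tau^{-1}(G+\tau v\Delta\psi)^2,\\
-Y\cdot N&\ge c_1|\nabla v|^2-2(\partial_Nv)^2-C_1\tau^2v^2 .
\end{align*}
Put $\lambda=(C_1+1)/c_1$. Choose $K$ with $c_1K\ge(1+\lambda)C_1+2$, and then fix $\Omega$. For large $\tau$,
\[
\nabla\cdot(e^{-\lambda\rho}Y)\ge e^{-\lambda\rho}(|\nabla v|^2+\tau^2v^2-2\tau^{-1}G^2).
\]
Integration over $\Omega\setminus D$ gives
\begin{equation}\label{out}
\tau^2\|v\|_{\Omega\setminus D}^2\le\int_{\partial D}Y\cdot\nu\,dS+C\tau^{-1}\|G\|^2 .
\end{equation}

On $\partial D$ we have $N=|N|\nu$, and the outer trace of $\nabla v$ is $\nabla u+\tau Nu$. Thus $Y\cdot\nu=(Y_0+2\tau Y_1)\cdot\nu$, where
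\[
Y_0=2(\partial_Nu)\nabla u-(|\nabla u|^2+\tau^2n^2u^2)N,\qquad
Y_1=|N|^2(u\nabla u+\tau u^2N).
\]
Put $w=|\nabla u|+\tau|u|$. In $D$,
\begin{align*}
\nabla\cdot Y_0&=O(w^2+w|G|),\\
\tau\nabla\cdot Y_1&=\tau|N|^2\{|\nabla u+\tau Nu|^2-\tau^2(|N|^2-n^2)u^2\}+O(w^2+w|G|).
\end{align*}
The boundary integral in \eqref{out} equals $-\int_D\nabla\cdot(Y_0+2\tau Y_1)\,dx$. Finally, $|N|^2-n^2\le C_0\delta$ and
\[
w^2+w|G|\le C\tau^{1/2}(|\nabla u+\tau Nu|^2+\tau^2u^2)+\tau^{-1/2}G^2 .
\]
For large $\tau$ the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal} for a general background]
Take $\chi,\chi_1\in C_0^\infty(\Omega)$ with values in $[0,1]$, such that $\chi=1$ near $\Lambda$ and $\chi_1=1$ near $\supp\chi$. Extend $\psi$ from $\supp\chi_1$ to a bounded Lipschitz function on $\RR^3$, and take $L>\|\nabla\psi\|_\infty$. To remove the divergence term from \eqref{second}, let $z\in H^1$ solve
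\[
(\Delta-L^2\tau^2)z=\sum_j\partial_j(b_j\chi V).
\]
Testing with $h^2z$ gives
\begin{equation}\label{z}
\|h\nabla z\|+\tau\|hz\|\le C\|h\chi V\| .
\end{equation}

Put $u=\chi V-\chi_1z$. Then $\|h\chi V\|\le2\|hu\|$ for large $\tau$, and
\[
(\Delta-\tau^2n^2)u=\tau b_0\chi V+F_\chi-\tau^2(L^2-n^2)\chi_1z-[\Delta,\chi_1]z .
\]
By \eqref{upper}, \eqref{H1} and \eqref{below}, $\|hF_\chi\|=\NN$. So $u\in H^2$ and $\|G\|\le C\tau\|hu\|+\NN$. Lemma \ref{carleman}, applied to each component, gives
\[
\tfrac12\tau^2\|hu\|^2+\tau\|\nabla u+\tau N\otimes u\|_D^2\le C_0\delta\tau^3\|u\|_D^2+\NN^2 .
\]
In particular the right side of \eqref{z} is at most $C\tau^{1/2}\|u\|_D+\NN$. We may therefore replace $u$ by $\chi V$:
\[
\|\nabla(\chi V)+\tau n\,\nu\otimes\chi V\|_D\le C_0\sqrt\delta\,\tau\|V\|_D+\NN .
\]
Take the trace and the skew part of the electric block, and use \eqref{div} and $\nabla\times V_e=-\tau\mu_0V_m$. Since $\|(1-\chi)V\|_D=\NN$, we obtain \eqref{inc} with $C_0\sqrt\delta$ in place of $\delta$.
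\end{proof}

\subsection{The reflected field}

We now prove Theorem \ref{T1}. Reflection across $\partial D$ was used for impenetrable obstacles in \cite{LP,IMax3}. Here it is combined with a stretching of the normal variable. Fields are pulled back as one-forms, so that only one derivative of the boundary is needed.

Fix $\delta>0$. For a small $s_0$ choose finitely many $s_0/2$-separated points $q_j\in\Lambda$ and smooth $\chi_j\ge0$, supported in $\{|x-q_j|<s_0\}$, with $\sum\chi_j\le1$ and $\sum\chi_j=1$ near $\Lambda$. All fields indexed by $j$ below are supported in the balls $\{|x-q_j|<C_0s_0\}$, whose overlap is bounded independently of $\delta$. Take $s_0$ so small that in each such ball, in suitably rotated coordinates,
\[
D=\{x_3>g(x')\},\qquad|\nabla g|\le\delta,\qquad|\nu-e_3|\le\delta,
\]
and $\epsilon_0,\mu_0,\epsilon|_D,\mu|_D$ differ by at most $\delta$ from their values at $q_j$.

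Put $R_j=R(q_j)$ and $m_j=\sqrt{\epsilon_r\mu_r}\,(q_j)$. At $q_j$,
\begin{equation}\label{fresnel}
(1+R_j)\epsilon=m_j(1-R_j)\epsilon_0,\qquad(1-R_j)\mu=m_j(1+R_j)\mu_0 .
\end{equation}
For $\lambda=m_j$ and $\lambda=-1$ define
\[
\Psi_\lambda(x)=\big(x',\,g(x')+\lambda(x_3-g(x'))\big),\qquad
T_\lambda u=(\Psi_\lambda')^{\mathsf T}\,u\circ\Psi_\lambda .
\]
The map $T_\lambda$ preserves $H(\mathrm{curl})$ and tangential traces on $\partial D$, and
\[
\nabla\times T_\lambda u=(\det\Psi_\lambda')(\Psi_\lambda')^{-1}(\nabla\times u)\circ\Psi_\lambda .
\]
As $\Psi_\lambda'=\operatorname{diag}(1,1,\lambda)+O(\delta)$, it follows that
\begin{equation}\label{pull}
|\nabla\times T_\lambda u-\lambda T_\lambda\nabla\times u|
\le C_0\big(\delta|\nabla\times u|+|\nu\cdot\nabla\times u|\big)\circ\Psi_\lambda .
\end{equation}

Put $U_j=\chi_j\big((1+R_j)V_e,(1-R_j)V_m\big)$ and $W_j=T_{m_j}U_j$. Define
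\[
X_j=W_j-\chi_jV\ \text{ in }D,\qquad
X_j=R_jT_{-1}(\chi_jV_e,-\chi_jV_m)\ \text{ outside }D .
\]
The tangential traces match, so $X_j\in\HH$. The field $MX_j-S\chi_jV$ equals $MW_j-M_0(\chi_jV)$ in $D$ and $M_0X_j$ outside $D$. Note that $M_0(\chi_jV)=O(|V|)$.

In $D$ we have $\nabla\times V_m=\tau\tilde\epsilon_0V_e$ and $\nabla\times V_e=-\tau\mu_0V_m$. By \eqref{pull} and \eqref{fresnel} the principal terms of $MW_j$ cancel. By \eqref{pull} with $\lambda=-1$, so do those of $M_0X_j$. For large $\tau$ the remainders are bounded by the function
\[
C_0\tau\,\one_{D\cap\supp\chi_j}\big(\delta|V|+|\nu\cdot V_e|+|\nu\cdot V_m|\big)
\]
composed with $\Psi_\lambda$. Proposition \ref{normal} and the bounded overlap give
\[
\Big\|\sum MW_j\Big\|_D+\Big\|M\sum X_j-SV\Big\|\le C_0\delta\tau\|V\|_D+\NN .
\]
Since $W=V+M^{-1}SV$, we get $\|W-\sum W_j\|_D\le C_0\delta\|V\|_D+\NN$. Hence, by \eqref{I0},
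\[
\Big|I_0-\sum\langle\one_DM_0W_j,V\rangle\Big|\le C_0\delta\tau\|V\|_D^2+\NN^2 .
\]

The field $\one_D(W_j-U_j)$ belongs to $\HH$ and vanishes on $B$. By the symmetry of $M_0$ we may thus replace $W_j$ by $U_j$ in this sum. Finally
\[
M_0U_j=2\tau R_j\chi_j(\epsilon_0V_e,-\mu_0V_m)+O(|V|),
\]
and therefore
\[
\Big|I_0-2\tau\int_DR\,\EE\,dx\Big|\le C_0\delta\tau\|V\|_D^2+\NN^2 .
\]
Together with \eqref{red} and $T>2\ell$, this proves Theorem \ref{T1}. \qed

\section{Proof of Theorem 1.2}

What is missing is a lower bound for $\|V\|_D$. Subsections 3.1--3.3 use no regularity of $D$.

\subsection{The exponential type of a holomorphic family}

Let $w$ be holomorphic on a right half-plane, with values in a Hilbert space. Let $t[w]$ be the supremum of all $t$ such that $\|w(\tau)\|\le C|\tau|^ke^{-t\re\tau}$ on some right half-plane, for some $C$ and $k$. We only consider $w$ with $t[w]>-\infty$. Cauchy's estimate gives $t[w']\ge t[w]$. Where $w\ne0$, let $w^\perp$ be the component of $w'$ orthogonal to $w$.

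We use two classical facts on a subharmonic function $g\le0$, $g\not\equiv-\infty$, in $\re z>0$. Put $\alpha=\sup g(z)/\re z$. By the Ahlfors--Heins theorem \cite{AH},
\[
g(z)=\alpha\re z+o(|z|)\quad\text{uniformly in }|\arg z|\le\pi/4,
\]
as $|z|\to\infty$ outside a set of finite logarithmic measure. By the Riesz representation, $\re z/(1+|z|^2)$ is integrable with respect to the measure $\Delta g$.

\begin{lemma}\label{type}
Let $w\not\equiv0$. Then $t[w]$ is finite and the following hold.

{\rm(a)} $\tau^{-1}\log\|w(\tau)\|\to-t[w]$ as real $\tau\to\infty$ outside a set of finite logarithmic measure.

{\rm(b)} Along some sequence $\tau\to\infty$ with $|\arg\tau|\le\pi/4$,
\[
\log\|w\|=-t[w]\re\tau+o(|\tau|),\qquad\|w^\perp\|=o(|\tau|^{-1/2})\|w\| .
\]

{\rm(c)} If $\|w\|\le C$ for $\re\tau>1$, then $\|w\|\le Ce^{-t[w](\re\tau-1)}$ there, with the same $C$.
\end{lemma}

\begin{proof}
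Take $g(z)=\log\|C^{-1}\tau^{-k}e^{t\tau}w(\tau)\|\le0$ with $\tau=\tau_0+z$. The inequality $g\le\alpha\re z$ and the Ahlfors--Heins theorem show that $t[w]=t-\alpha$. They also give (a) and (c).

Where $w\neq0$ we have $\Delta g=2\|w^\perp\|^2/\|w\|^2$. So $|z|\,\|w^\perp\|^2/\|w\|^2$ is integrable over $\{|\arg z|\le\pi/4,\ |z|>1\}$ with respect to $|z|^{-2}$ times area. For this measure the part of the sector with nonexceptional $|z|$ is infinite. This proves (b).
\end{proof}

For $u$ with values in $L^2(\Omega)$, define the {\it arrival time}
\[
t_u(x)=\sup\{t[u|_G]:G\text{ is a neighbourhood of }x\}.
\]
It is lower semicontinuous. By (c) and exhaustion by compact sets,
\begin{equation}\label{inf}
t[V|_G]=\inf_Gt_V\quad\text{for every open }G .
\end{equation}

\subsection{The arrival time in a piecewise Lipschitz background}

The next lemma is a form of sharp unique continuation. Results of this kind are due to Tataru \cite{Ta}, and to Eller, Isakov, Nakamura and Tataru \cite{EINT} for the Maxwell system. See \cite{SU} for scalar waves with interfaces. We give a direct proof, which allows Lipschitz coefficients and a variable conductivity.

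\begin{lemma}\label{ucp}
Let the background be Lipschitz in a connected open set $\Omega$, and let $M_0u=0$ in $\Omega$. Then either $t_u\equiv\infty$, or $t_u$ is locally Lipschitz with $|\nabla t_u|\le n$ a.e.
\end{lemma}

\begin{proof}
We first prove the following claim: if $\psi$ is smooth and $t_u-\psi$ has a finite local minimum at $x_0$, then $|\nabla\psi(x_0)|\le n(x_0)$.

Suppose not. We may assume that the minimum is strict and equals $0$. Take a cutoff $\chi$, equal to $1$ near $x_0$, such that on its support $q=|\nabla\psi|^2-n^2\ge c>0$ and $t_u>\psi$ except at $x_0$. Put $w=\chi e^{\tau\psi}u$ and $F=e^{\tau\psi}F_\chi$. Covering by small balls and using \eqref{H1}, we find $t[w]=0$ and $t[F]>0$. By \eqref{second},
\[
Pw=F,\qquad P=P_0-Q,\qquad P_0=\Delta-2\tau Z+\tau^2q,
\]
where $Z=\nabla\psi\cdot\nabla+\frac12\Delta\psi$ is skew-symmetric and
\[
Qw=\sum_j\partial_j(b_jw)+\tau bw,\qquad b=b_0-\sum_j(\partial_j\psi)b_j .
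\]
We extend $\psi,n,b_j$ from a neighbourhood of $\supp\chi$ to $\RR^3$, keeping their regularity and boundedness.

Let $\tau\to\infty$ along the sequence of Lemma \ref{type}(b), and write $w'=\beta w+w^\perp$. Then $\|w\|=e^{o(|\tau|)}$ and $|\beta|\le e^{o(|\tau|)}$, so that
\[
\|F\|+\|F'-\beta F\|=o(\|w\|).
\]
Testing $Pw=F$ with $w$ gives $\|\nabla w\|\le C|\tau|\|w\|$.

Put $z=(\Delta-|\tau|^2)^{-1}Qw$ and $w_1=w-z$. Then $\|\nabla z\|+|\tau|\|z\|\le C\|w\|$ and
\[
P_0w_1=F-(P_0-\Delta+|\tau|^2)z .
\]
Hence $w_1\in H^2$ and $\|P_0w_1\|\le C|\tau|\|w\|$. In the difference $\|P_0^*w_1\|^2-\|P_0w_1\|^2$ only the commutators of $\Delta$, $Z$ and $q$ remain. As $q$ is Lipschitz, integration by parts bounds this difference by $C(|\tau|\|\nabla w_1\|^2+|\tau|^3\|w_1\|^2)$. Also $\|Q^*w_1\|\le C|\tau|\|w\|$. Therefore
\[
\|P^*w_1\|\le C|\tau|^{3/2}\|w\| .
\]

Now differentiate $Pw=F$ in $\tau$. This gives $P'w+Pw^\perp=F'-\beta F$ in $H^{-1}$. Pairing with $w_1$ in the Hermitian $L^2$ product, we obtain
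\begin{equation}\label{small}
|(P'w,w_1)|\le\|w^\perp\|\,\|P^*w_1\|+o(\|w\|^2)=o(|\tau|)\|w\|^2 .
\end{equation}
On the other hand, $b_j'$ and $b'$ are $O(1/|\tau|)$ in the sector, by Cauchy's estimate. Thus
\[
(P'w,w_1)=(2\tau qw-2Zw,w)+O(\|w\|^2).
\]
The real part is at least $(2c\re\tau-C)\|w\|^2$. This contradicts \eqref{small} and proves the claim.

Let $t_u(y)<\infty$. Take a closed ball in $\Omega$ with center $y$ and radius $3s$, a number $L$ greater than the maximum of $n$ on it, and $x$ with $|x-y|\le s$. Choose $\Gamma$ smooth on $[0,2s)$ with $\Gamma(r)=Lr$ for $r\le s$, $\Gamma'\ge L$, and $\Gamma(r)\to\infty$ as $r\to2s$. The function $t_u+\Gamma(|\cdot-x|)$ attains a finite minimum. By the claim it can do so only at $x$. Hence $t_u(x)\le t_u(y)+L|x-y|$, and the lemma follows.
\end{proof}

\begin{proposition}\label{arrival}
If the background is piecewise Lipschitz, then $t[V|_D]=\ell$.
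\end{proposition}

\begin{proof}
By \eqref{upper}, $t[V|_D]\ge\ell$. Put $t=t_V$ outside $\overline B$ and $t=0$ on $\overline B$, so that $t\ge0$. We show that $t$ agrees outside $\Sigma$ with an admissible function. Then $t\le\phi$ there, and \eqref{inf} finishes the proof.

{\it Interfaces.} Let $G_\pm$ be the two sides of the graph near a point outside $\Sigma\cup\overline B$. By Lemma \ref{ucp}, on each side $t$ is Lipschitz or identically $\infty$. Let $t_\pm$ be its one-sided limits. For $x$ on the graph and $t_0<t_-(x)$, take a ball $G$ about $x$ with $t>t_0$ on $G\cap G_-$.

Extend the coefficients from $G_+$ to a Lipschitz background on $\RR^3$, with operator $M_+$, and put
\[
u=V-M_+^{-1}\one_G(M_+-M_0)V .
\]
Then $M_+u=0$ in $G$. Since $M_+=M_0$ on $G_+$, \eqref{inf} gives $t[u-V]\ge t_0$. So $\min(t,t_0)=\min(t_u,t_0)$ in $G$, and this function is continuous by Lemma \ref{ucp}. Hence $t(x)\ge t_0$. With lower semicontinuity we get $t(x)=t_-(x)$, and likewise $t(x)=t_+(x)$. Thus $t$ is Lipschitz or identically $\infty$ across the graph.

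{\it The source.} Let $y\in\partial B$ and $\omega=(y-p)/\eta$, and suppose $a_\perp=a-(a\cdot\omega)\omega\ne0$. Freeze $\epsilon_0,\mu_0$ at $y$, and put $s=z\cdot\omega$. The frozen system with $\tau=1$, no conductivity and source $\one_{\{s<0\}}a$ has the bounded solution
\[
U_e(z)=\frac1{\epsilon_0}\begin{cases}\frac12a_\perp e^{-ns},&s>0,\\ a-\frac12a_\perp e^{ns},&s<0,\end{cases}
\qquad U_m=-\mu_0^{-1}\nabla\times U_e .
\]
Apply Lemma \ref{agmon}, in the variable $z$ and with the weight $e^{-c|z|}$ for a small $c$, to $\tau V(y+z/\tau)-U(z)$. By dominated convergence this difference tends to $0$ in $L^2_{\rm loc}$ as real $\tau\to\infty$. Hence $\|V\|_{G\setminus\overline B}\ge c\tau^{-5/2}$ for each neighbourhood $G$ of $y$, and so $\inf_{G\setminus\overline B}t=0$. By Lemma \ref{ucp}, $t$ is Lipschitz in an outer collar of $\partial B$, and we have just shown that its boundary values vanish.

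{\it The singular set.} Every orthogonal projection of $\Sigma$ onto a plane has area zero. So any segment is a limit of parallel segments which miss $\Sigma$. Hence $\RR^3\setminus\Sigma$ is connected, $t$ is finite on it, and $t$ is Lipschitz there with constant $\|n\|_\infty$. Since $|\nabla t|\le n$ a.e., its extension to $\RR^3$ is admissible.
\end{proof}

\subsection{Smooth and layered backgrounds}

\begin{proposition}\label{full}
If the background is $C^\infty$ or layered, then $\tau^{-1}\log\|V\|_D\to-\ell$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
Let $G\subset D$ be any open ball. We shall find a compact arc $\gamma$ which meets $\overline B$ only at its endpoint $y$. Near $\gamma$ we shall also find a Lipschitz function $\rho\le\phi$, with $\rho(y)=0$ and $\rho<\phi$ outside $\gamma\cup G$, and fields $U$, locally in $\HH$, such that for large $\tau$
\begin{equation}\label{test}
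|U|\le Ce^{\tau\rho},\qquad|M_0U|\le C\tau^{-4}e^{\tau\rho},\qquad
a\cdot U_e\ge ce^{\tau\rho}\ \text{ near }y .
\end{equation}
Granting this, take a cutoff $\chi\ge0$ which equals $1$ near $\gamma$ and is supported close to $\gamma$. On $\supp\nabla\chi\setminus G$ we have $\rho\le\phi-c$. So \eqref{upper} gives
\[
c\tau^{-3}\le\int_B\chi\,a\cdot U_e\,dx=\langle V,M_0(\chi U)\rangle
\le C\tau^{-4}+Ce^{\tau\sup_G\phi}\|V\|_G .
\]
As $\sup_G\phi$ can be made arbitrarily close to $\ell$, the proposition follows.

{\it The smooth case.} Use the complete metric $n^2dx^2$, with distance $d_n$. Take $x_2\in G$ off the two geodesics which leave $\partial B$ normally at $p\pm\eta a$. A shortest geodesic from $\overline B$ to $x_2$ leaves $\partial B$ normally at a point $y$ with $a\times(y-p)\ne0$. Choose $x_0,x_1$ on it close to $x_2$, in the order $y,x_0,x_1,x_2$. Let $\gamma$ be the part from $y$ to $x_0$, and put $\rho=\phi(x_1)-d_n(\cdot,x_1)$.

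The geodesic minimizes beyond $x_1$. Hence $\rho$ is smooth near $\gamma$, and the shortest path from $\overline B$ to $x_1$ is unique. By the triangle inequality $\rho\le\phi$, with equality only on that path.

We construct $U$ by geometrical optics \cite{La}. Write $e^{-\tau\rho}M_0e^{\tau\rho}=\tau L_0+L_1$. The matrix $L_0$ is symmetric, and since $|\nabla\rho|=n$ its kernel is
\[
\{u:\ u_e\perp\nabla\rho,\ u_m=-\mu_0^{-1}\nabla\rho\times u_e\}.
\]
Let $\Pi$ be the orthogonal projection onto this kernel. On the kernel, the principal symbol of $L_1$ at $\xi$ has the quadratic form
\[
2\xi\cdot(u_e\times u_m)=-2\mu_0^{-1}|u_e|^2\,\xi\cdot\nabla\rho .
\]
So $\Pi L_1\Pi$ is a nondegenerate ordinary differential operator along $\nabla\rho$. Near $\gamma$ we can therefore solve, successively,
\[
L_0A_j=-L_1A_{j-1},\qquad\Pi L_1A_j=0\qquad(j=0,\dots,4),
\]
with $A_{-1}=0$. We prescribe the electric part of $A_0(y)$ to be the nonzero projection of $a$ onto $\nabla\rho(y)^\perp$. Then $U=e^{\tau\rho}\sum_j\tau^{-j}A_j$ satisfies \eqref{test}.

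{\it The layered case.} Let the planes be horizontal, with $B$ below them. For $\xi\in\RR^2$ with $|\xi|<\min n$ put
\[
\rho_\xi(x)=\xi\cdot(x'-p')+\int_{p_3}^{x_3}\sqrt{n(s)^2-|\xi|^2}\,ds-n(p)\eta .
\]
These functions are admissible, so $\rho_\xi\le\phi$. Equality at $x$ forces $\rho_\xi(x)\ge0$ and $\partial_\xi\rho_\xi(x)=0$. This means that $x$ lies on the refracted ray from $p$ with Snell parameter $\xi$, at or beyond the point $y$ where it leaves $B$.

Each $x_2\in G$ lies on such a ray. Indeed, every layer is crossed between $p$ and $x_2$, so $\xi\mapsto\rho_\xi(x_2)$ has an interior maximum. Choose $x_2$ so that the ray does not start parallel to $a$. Let $\gamma$ be its part from $y$ to $x_2$, and let $\rho=\rho_\xi$.

In each layer put $\kappa=\sqrt{\tilde\epsilon_0\mu_0-|\xi|^2}=\partial_3\rho+O(1/\tau)$. In the lowest layer let $\zeta=(\xi,\kappa)$, let $a_\zeta$ be the projection of $a$ onto $\zeta^\perp$, and put
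\[
U=e^{\tau\zeta\cdot(x-y)}(a_\zeta,-\mu_0^{-1}\zeta\times a_\zeta).
\]
Continue $U$ upwards as a solution of $M_0U=0$ of the form $e^{\tau\xi\cdot x'}Y(x_3)$. The four horizontal components $Y_h$ are continuous, and the vertical ones are bounded linear functions of them. In each layer $Y_h'=\tau AY_h$, with $A$ bounded and $A^2=\kappa^2$. Hence $|e^{\tau As}|\le Ce^{\tau\kappa s}$ for $s\ge0$, and \eqref{test} holds.
\end{proof}

\subsection{Finishing the proof of Theorem 1.2}

By \eqref{red}, \eqref{I0} and \eqref{upper},
\begin{equation}\label{Iup}
|I(\tau)|\le C\tau^{-2}e^{-2\tau\ell}+C\tau^{-5/2}e^{-\tau T}.
\end{equation}
This proves (i). Now let $T>2\ell$. We claim that
\begin{equation}\label{Ilow}
\mp I(\tau)\ge c\,\tau\tilde f(\tau)^2\|V\|_D^2-\NN^2,
\end{equation}
with the upper sign under (Z.I) or (A.I), and the lower sign under (Z.II) or (A.II).

Under (Z.I) or (Z.II) we have $\mp R\ge c$ in $D$ near $\Lambda$, and \eqref{Ilow} follows from Theorem \ref{T1}.

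For the other two conditions we use \cite[Proposition 3.1]{I}, which holds for all bounded measurable backgrounds. It states that, up to $O(\tau^{-5/2}e^{-\tau T})$, we have $\tau\tilde f^2J_-\le I\le\tau\tilde f^2J_+$, where
\begin{align*}
J_+&=\int_D\Big\{\frac{\tilde\epsilon_0}{\tilde\epsilon}(\tilde\epsilon_0-\tilde\epsilon)|V_e|^2+(\mu-\mu_0)|V_m|^2\Big\}dx,\\
J_-&=\int_D\Big\{(\tilde\epsilon_0-\tilde\epsilon)|V_e|^2+\frac{\mu_0}{\mu}(\mu-\mu_0)|V_m|^2\Big\}dx .
\end{align*}
By \eqref{inc}, the $L^1(D)$ norm of $\epsilon_0|V_e|^2-\mu_0|V_m|^2$ is at most $C_0\delta\|V\|_D^2+\NN^2$. Up to errors of this size,
\[
J_+=\frac12\int_D(\epsilon_r^{-1}+\mu_r-2)\EE\,dx,\qquad
J_-=\frac12\int_D(2-\epsilon_r-\mu_r^{-1})\EE\,dx .
\]
So \eqref{Ilow} holds again.

By Proposition \ref{arrival} and Lemma \ref{type}(a), $\tau^{-1}\log\|V\|_D\to-\ell$ outside a set $X$ of finite logarithmic measure. By Proposition \ref{full} one can take $X=\emptyset$ in case (iii). Now \eqref{source}, \eqref{Iup} and \eqref{Ilow} give (ii) and (iii). \qed

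\begin{proof}[Proof of Corollary \ref{C1}]
Integrate \eqref{Iup} and \eqref{Ilow} over $(\tau,\infty)$. For each $\delta>0$ the set $[\tau,(1+\delta)\tau]\setminus X$ has length at least $1$ when $\tau$ is large. Hence
\[
e^{-2\ell(1+\delta)\tau+o(\tau)}-\NN^2\le\mp\int_\tau^\infty I(s)\,ds\le Ce^{-2\ell\tau},
\]
where $\NN$ does not depend on $\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By \eqref{explicit}, on $D$,
\[
\EE=\frac{\eta^2e^{-2\tau n(r-\eta)}}{2\epsilon_0\tau^2r^2}\big(|a\times\omega|^2+O(\tau^{-1})\big).
\]
For bounded $g$, continuous at the points of $\Lambda$, Laplace's method gives
\[
\tau^2\int_De^{-2\tau n(r-d)}g\,dx\longrightarrow\frac\pi{2n^2}\sum_{q\in\Lambda}\frac{g(q)}{\sqrt{\Delta_q}} .
\]
Insert these into Theorem \ref{T1} and use \eqref{source}.
\end{proof}

\section{Proof of Theorem 1.3}

For (i) and (ii) we find cones which reflect with opposite signs, and build an obstacle that looks like these cones in turn at smaller and smaller scales. Choose coordinates with $a=e_1$ and $p=-de_3$, where $d>\eta$.

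We use one fact repeatedly. If $\one_{D_j}\to\one_D$ a.e., with $\tau,\epsilon_r,\mu_r$ fixed, then $M_j^{-1}\to M^{-1}$ strongly. This follows from $M_j^{-1}-M^{-1}=M_j^{-1}(M-M_j)M^{-1}$.

\subsection{Reflection by a cone}

Let $h$ be Lipschitz on $\RR^2$, homogeneous of degree one, and positive off the origin. Let $K=K(h)=\{x_3>h(x')\}$. With $M$ and $S$ formed for $D=K$ and $\tau=1$, define
\[
Q(h)=\langle SU,U\rangle+\langle M^{-1}SU,SU\rangle,\qquad U=e^{-x_3}(e_1,e_2).
\]
Suppose that $D$ coincides with $K$ near $0$ and that $\overline D\setminus\{0\}\subset\{x_3>0\}$. By \eqref{explicit},
\[
\frac{2d\tau e^{\tau\ell}}\eta\,(\one_DV)(z/\tau)\longrightarrow(\one_KU)(z)\quad\text{in }L^2 .
\]
Indeed, the left side is dominated by $Ce^{-z_3}$ on a fixed cone. Rescaling \eqref{I0}, we get
\begin{equation}\label{cone}
\tau^4e^{2\tau\ell}I_0(\tau)\longrightarrow\frac{\eta^2}{4d^2}\,Q(h).
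\end{equation}

\begin{lemma}\label{cones}
Let $\epsilon_r^{-1}+\mu_r>2$ and $\epsilon_r+\mu_r^{-1}>2$. There are functions $h_k$ as above, smooth off the origin and with bounded Lipschitz constants, such that $(-1)^kQ(h_k)>0$. If $\epsilon_r=\mu_r$, the Lipschitz constants can be made to tend to $0$.
\end{lemma}

\begin{proof}
Consider the thin blade $h=|x_1|/b+|x_2|$, for which $\int_Ke^{-2x_3}dx=b/2$. Put
\[
g=e^{-x_3-|x_1|}\operatorname{sgn}(x_1)\min\{|x_1|,\,b(x_3-|x_2|)_+\}.
\]
As $b\to0$ we have $g=O(b)$ and $\nabla g=\one_KU_e+O(b)$ in $L^2$. Hence the field
\[
Y=\big((\epsilon_r^{-1}-1)\nabla g-(1-\mu_r)ge_3,\ 0\big)\in\HH
\]
satisfies $MY=SU+O(b)$ in $L^2$. Therefore
\[
Q(h)=\langle SU,U+Y\rangle+O(b^{3/2})=\frac b2(\epsilon_r^{-1}+\mu_r-2)+O(b^{3/2}),
\]
which is positive for small $b$.

The map $(u_e,u_m)\mapsto(u_m,-u_e)$ exchanges $\epsilon$ and $\mu$, reverses the sign of $\langle\cdot,\cdot\rangle$, and turns $U$ by a right angle about the $x_3$-axis. So if $h^*$ denotes $h$ turned by a right angle,
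\begin{equation}\label{dual}
Q_{\epsilon_r,\mu_r}(h^*)=-Q_{\mu_r,\epsilon_r}(h).
\end{equation}
Thus $Q(h^*)<0$ for small $b$. By continuity both signs persist if we replace $h$ by a close approximation which is smooth off the origin. Let $h_k$ alternate between $h^*$ and $h$.

Now let $\epsilon_r=\mu_r$. For $t>0$ pull back the fields by $x\mapsto(x'/t,x_3)$, which maps $K(h)$ onto $K(th)$. This gives
\[
t^2Q(th)=\langle SU,U\rangle+\langle M_t^{-1}SU,SU\rangle,
\]
where $M_t$ is the operator for $K(h)$ with $\epsilon,\mu$ multiplied by $\operatorname{diag}(1,1,t^{-2})$. So $Q(th)$ is real analytic in $t>0$, and it is nonzero at $t=1$. Choose $t_k\to0$ with $Q(t_kh)\ne0$. By \eqref{dual}, either $t_kh$ or $t_kh^*$ has the required sign.
\end{proof}

\subsection{Finishing the proof of Theorem 1.3}

{\it Parts {\rm(i)} and {\rm(ii)}.} Lemma \ref{cones} applies in both cases, since $m+m^{-1}>2$ for positive $m\ne1$. Let $D_1$ be the cone $K(h_1)$ cut off by a smooth cap.

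Suppose that $D_k$ has been constructed and coincides with $K(h_k)$ near $0$. By \eqref{cone} we can choose $\tau_k>k$ so that for $D_k$ the inequality
\begin{equation}\label{osc}
(-1)^jI_0(\tau_j)>e^{-\tau_j(2\ell+1/j)}
\end{equation}
holds with $j=k$. Fix $\zeta\in C_0^\infty(\RR^2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Define $D_{k+1}$ by replacing the graph of $h_k$ near $0$ by that of
\[
h_k+\zeta(x'/s_k)(h_{k+1}-h_k).
\]
Here $s_k<2^{-k}$ is so small that \eqref{osc} persists for all $j\le k$.

The gradient of this function is bounded by $C(\operatorname{Lip}h_k+\operatorname{Lip}h_{k+1})$, uniformly in $s_k$. So the limit domain $D$ is Lipschitz, and in case (i) it is $C^1$. It has $\Lambda=\{0\}$ and satisfies \eqref{osc}, with $\ge$, for all $j$. By \eqref{red} and \eqref{source}, $(-1)^je^{\tau_jT}I(\tau_j)\to\infty$ whenever $T>2\ell$.

{\it Part {\rm(iii)}.} Let $r=|x-p|$ and $\omega=(x-p)/r$, and let $\epsilon,\mu$ be radial. Outside $B$, the fields
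\[
H=r^{-1}h(r,t)\,a\times\omega,\qquad E=\epsilon^{-1}\int_0^t\nabla\times H\,dt'
\]
with zero initial data solve the Maxwell system if
\begin{equation}\label{radial}
\mu h_{tt}=(\epsilon^{-1}h_r)_r-\frac{2h}{\epsilon r^2},
\end{equation}
with $h$ and $\epsilon^{-1}h_r$ continuous across interfaces. The field $H_0$ has this form, with a profile $h_0$ that vanishes for $r>\eta+t$.

For $y\ge d$ let $w(y)$ solve
\[
w''=2\big(y^{-2}-(y+d)^{-2}\big)w,\qquad w(d)=1,\quad w'(d)=0 .
\]
Then $w\ge1$. In $D$ put
\[
y=2r-d,\qquad\epsilon=\frac2{w(y)^2},\qquad\mu=2w(y)^2,\qquad h(r,t)=\frac{h_0(y,t)}{w(y)} .
\]
Then $\epsilon^{-1}h_r=w\,\partial_yh_0-w'h_0$, and both sides of \eqref{radial} equal $2w(\partial_y^2h_0-2y^{-2}h_0)$. At $r=d$ the functions $h$ and $\epsilon^{-1}h_r$ agree with $h_0$ and $\partial_rh_0$. Near $r=d+T$ they vanish for $t\le T$. Continuing by $(E_0,H_0)$ for $r<d$ and by zero for $r>d+T$, we obtain the solution of \eqref{maxwell}. Hence $E=E_0$ on $B\times(0,T)$. \qed

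\begin{remark}
Let the background be homogeneous, and let $a\times(q-p)\ne0$ for all $q\in\Lambda$. Then \eqref{inc} follows from \eqref{explicit} for every open $D$. So under (A.I) or (A.II), Theorem \ref{T2} holds with no regularity of $\partial D$. Together with Theorem \ref{T3}(ii), this shows that for constant contrasts the conditions of \cite{I} are the right ones for Lipschitz obstacles, apart from the cases of equality.
\end{remark}

\section{Further problems}

The following questions are not settled here.

$\bullet$ We do not know whether the exceptional set in Theorem \ref{T2}(ii) can really occur for $I$ itself. The difficulty lies in first arrivals that creep along an interface.

$\bullet$ In a variable background we needed a $C^{1,1}$ boundary, and a first reflector that avoids the interfaces. Is $C^1$ enough, and what happens if the obstacle touches a wall at $\Lambda$?

$\bullet$ Theorem \ref{T1} allows a bounded measurable background away from $\Lambda$. Does Proposition \ref{arrival} hold in that generality?

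$\bullet$ Anisotropic and dispersive media, also proposed in \cite{I}, are not treated.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{AH} L. Ahlfors and M. Heins, Questions of regularity connected with the Phragm\'en--Lindel\"of principle, Ann. of Math. {\bf 50} (1949), 341--346.

\bibitem{EINT} M. Eller, V. Isakov, G. Nakamura and D. Tataru, Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems, Stud. Math. Appl. {\bf 31}, North-Holland, 2002, 329--349.

\bibitem{IW2} M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval II, arXiv:1107.2455.

\bibitem{IMax} M. Ikehata, The enclosure method for inverse obstacle scattering using a single electromagnetic wave in time domain, arXiv:1401.0083.

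\bibitem{IWa} M. Ikehata, On finding an obstacle embedded in the rough background medium via the enclosure method in the time domain, arXiv:1504.06925.

\bibitem{IMax2} M. Ikehata, On finding an obstacle with the Leontovich boundary condition via the time domain enclosure method, arXiv:1510.08209.

\bibitem{IMax3} M. Ikehata, On finding the surface admittance of an obstacle via the time domain enclosure method, arXiv:1706.02455.

\bibitem{I} M. Ikehata, On finding a penetrable obstacle using a single electromagnetic wave in the time domain, J. Inverse Ill-Posed Probl., doi:10.1515/jiip-2020-0150; arXiv:2011.07477.

\bibitem{IK} M. Ikehata and M. Kawashita, On finding a buried obstacle in a layered medium via the time domain enclosure method, arXiv:1706.07543.

\bibitem{IKK} M. Ikehata, M. Kawashita and W. Kawashita, A study on finding a buried obstacle in a layered medium having the influence of the total reflection phenomena via the time domain enclosure method, arXiv:1807.02318.

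\bibitem{KK} M. Kawashita and W. Kawashita, The shortest lengths and the enclosure method for time dependent problems, arXiv:2310.11720.

\bibitem{La} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, Duke Math. J. {\bf 24} (1957), 627--646.

\bibitem{LP} P. D. Lax and R. S. Phillips, The scattering of sound waves by an obstacle, Comm. Pure Appl. Math. {\bf 30} (1977), 195--233.

\bibitem{MT} A. Majda and M. Taylor, Inverse scattering problems for transparent obstacles, electromagnetic waves, and hyperbolic systems, Comm. Partial Differential Equations {\bf 2} (1977), 395--438.

\bibitem{No} J. R. Norris, Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds, Acta Math. {\bf 179} (1997), 79--103.

\bibitem{SU} P. Stefanov and G. Uhlmann, Thermoacoustic tomography arising in brain imaging, Inverse Problems {\bf 27} (2011), 045004.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations {\bf 20} (1995), 855--884.

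\bibitem{Va} S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, Comm. Pure Appl. Math. {\bf 20} (1967), 431--455.

\end{thebibliography}

\end{document}
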